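\documentclass[pra,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Narrow solitons and the collapse threshold in a deep optical lattice:
the three-dimensional Gross-Pitaevskii equation versus its two discrete nonpolynomial reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two discrete nonpolynomial Schr\"{o}dinger equations, known as models 1 and 2, describe a self-attractive condensate in a cigar-shaped trap with a deep axial optical lattice. Their reliability has been inferred from the numerical agreement between them. We obtain the corresponding results analytically from the three-dimensional Gross-Pitaevskii equation (3D GPE), with no ansatz. The limit considered is that of a large ratio $\omega$ of the axial well frequency to the transverse trap frequency, at any finite inter-site coupling $C$. Narrow fundamental solitons are shown to be unique, and their norm is found as a function of the chemical potential. They are unstable if $C$ exceeds an explicit value $C_*$. For $C<C_*$ they are orbitally stable up to a single turning point, where the norm is $P_T[1-3(AB^2)^{1/3}\omega^{-2/3}+o(\omega^{-2/3})]$. Here $P_T\approx0.931$ is the Townes norm, and $A$, $B$ are explicit. For $C\le1/8$ this is the collapse threshold of the whole fundamental family, whereas both discrete models give exactly $1$. We also prove that model 2 has arbitrarily narrow, strongly pinned solitons at every coupling, contrary to what was reported before. Its actual advantage is its critical coupling, $\sqrt{27/128}$, which is closer to $C_*$ than the value $\sqrt{1/8}$ of model 1.
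\end{abstract}

\maketitle

\textbf{A Bose-Einstein condensate (BEC) of mutually attracting atoms forms a soliton only if the number of atoms is not too large. In a deep optical lattice (OL), the critical number is commonly estimated from one-dimensional (1D) discrete equations, which freeze the axial shape of the condensate in each well and take its transverse shape to be Gaussian. Two such equations are known, and their predictions are similar. Since they share these two assumptions, their agreement cannot reveal the errors which the assumptions cause. Here the problem is treated in three dimensions. Near the collapse, the soliton is governed by a balance of three weak effects. The transverse trap stabilizes it, while tunneling to the adjacent wells and the axial deformation of the condensate destabilize it. Each effect is computed with a controlled remainder. This yields the critical number of atoms, including its leading correction, and the stability boundary of the narrow solitons. The same quantities are then calculated for the two discrete equations, which shows what each of them captures and what both miss.}

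\section{Introduction}

The nonpolynomial Schr\"{o}dinger equation (NPSE) \cite{npse} is a 1D reduction of the 3D GPE which retains the collapse. For a deep OL, it has two discrete versions. In model 1 the dimension is reduced before the discretization \cite{model1}. Model 2, due to Gligori\'{c} \textit{et al.} \cite{source}, takes these steps in the opposite order. The numerical study in Ref. \cite{source}, carried out at $C=0.2$ and $C=0.8$, found similar stability limits and collapse thresholds in the two models, and took this as evidence of their reliability. It also reported that model 2 lacks the very narrow solitons of model 1, and preferred model 2 on that ground. The exact threshold of model 2 was left undetermined.

Related reductions are developed in Refs. \cite{smerzi,sala14}. Lattice solitons of the 3D GPE have been studied by variational and numerical methods \cite{cetoli}, and were recently observed \cite{exp}. Rigorous tight-binding results are available for the 1D GPE \cite{PS,FS,sacchetti} and for repulsive 3D condensates \cite{AH}, where there is no collapse. In a strictly 2D trap, the critical norm is that of the Townes soliton \cite{weinstein,GS}, and the norm approaches it monotonically \cite{mono}. For a single 3D pancake-shaped trap, the threshold was computed numerically in Ref. \cite{gammal}. The Gaussian approximation for such a trap \cite{wadati} already suggests the exponents of $\omega$ found below. It does not give the exact limit or coefficient, and it does not involve tunneling.

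The aim of this work is to find the narrow solitons, their stability and the collapse threshold in the 3D GPE with the OL, and to measure both models against the answer. The central result is the expansion of the norm,
\begin{equation}
P=P_T\left[1-\frac{A}{\lambda^2}-\frac{2B\lambda}{\omega}+o\left(\frac1{\lambda^2}+\frac{\lambda}{\omega}\right)\right],\qquad 1\ll\lambda\ll\omega , \label{law}
\end{equation}
where $-\lambda$ is the chemical potential, $B>0$, and $A$ is proportional to $C_*^2-C^2$. To our knowledge, this law and the threshold which follows from it have not been established before. Two known ideas underlie the calculation. The stability of narrow solitons with a critical nonlinearity is decided by small perturbations \cite{fibich,sivan}, and virtual excitation of a tightly confined direction produces an attractive quintic term \cite{muryshev,merloti}.

Section II introduces the equations and the known facts which we use. The results are stated and proved in section III, and section IV compares the three descriptions. No simulations are involved. The only numerical inputs are known integrals of the Townes profile.

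\section{The three-dimensional equation and the discrete systems}

\subsection{The GPE in the limit of a deep lattice}

In the units of the transverse trap, the 3D GPE is
\begin{equation}
i\partial_t\psi=\left[-\tfrac12\nabla^2+V_0\cos(2kz)+\tfrac12r^2+2\pi\Gamma|\psi|^2\right]\psi,\qquad\|\psi\|=1 .
\end{equation}
Here $\mathbf r=(x_1,x_2)$ is the transverse coordinate, $\|\cdot\|$ is the $L^2$ norm, and $\Gamma=2(N-1)a_s/a_\perp<0$, with $N$ the number of atoms, $a_s$ the scattering length and $a_\perp$ the trap length. We introduce the well frequency $\omega=2k\sqrt{V_0}$, the coordinate $\zeta=\sqrt\omega\,(z-\pi/2k)$ and the period $d=\pi\sqrt\omega/k$. Up to a constant, the axial Hamiltonian is $\omega h$, where
\begin{equation}
h=-\tfrac12\partial_\zeta^2+\frac{d^2}{2\pi^2}\sin^2\frac{\pi\zeta}{d}-e_d .
\end{equation}
Let $W_n(\zeta)=W(\zeta-nd)$ be the real orthonormal Wannier basis of the lowest band, $w=\int W^4d\zeta$, and $\Pi_\perp$ the projector on the higher bands. The constant $e_d$ is fixed by $\langle W,hW\rangle=0$, so that
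\begin{equation}
\omega hW_n=-\sum_{j\ne0}C_jW_{n+j},\qquad C_{-j}=C_j,\qquad C\equiv C_1 .
\end{equation}
After rescaling the wave function, the GPE becomes
\begin{equation}
i\partial_t\Psi=\left[-\tfrac12\nabla_\perp^2+\tfrac12r^2+\omega h-\frac{2\pi}{w}|\Psi|^2\right]\Psi,\qquad
P\equiv\|\Psi\|^2=|\Gamma|w\sqrt\omega . \label{gpe}
\end{equation}
No approximation has been made, and $P$ is the quantity $|g|$ of Ref. \cite{source}. The Hamiltonian is $H=K+I/2+Z-U$, with
\begin{equation}
K=\tfrac12\|\nabla_\perp\Psi\|^2,\quad I=\|r\Psi\|^2,\quad Z=\omega\langle\Psi,h\Psi\rangle,\quad U=\frac\pi w\int|\Psi|^4 . \label{parts}
\end{equation}
Equation (\ref{gpe}) is locally well posed in the space $\Sigma=\{\Psi\in H^1(\mathbb R^3):r\Psi\in L^2\}$. It conserves $P$ and $H$, and a solution continues as long as it is bounded in $\Sigma$ \cite{cazenave}.

By the \textit{deep-lattice limit} we mean any family of lattices with
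\begin{equation}
\omega\to\infty,\qquad d\to\infty,\qquad C\to C_0\in[0,\infty). \label{limit}
\end{equation}
Increasing $V_0$ at fixed $k$ gives $C_0=0$, and any other $C_0$ is obtained by increasing $k$ as well. We use the following semiclassical facts, see Refs. \cite{simon,carlsson,AH} and section 2 of Ref. \cite{FS}, where the small parameter is $\hbar=d^{-2}$.

(a) As $d\to\infty$, $e_d\to1/2$, and $W\to\chi_0=\pi^{-1/4}e^{-\zeta^2/2}$ in $L^2\cap L^\infty$. For large $d$, $h\ge1/2$ on the higher bands.

(b) With $\tau=\exp(-2d^2/\pi^2)$, one has $C/\omega=\tau^{1+o(1)}$. For large $d$ and all $j\ne0$, $|C_j|/\omega+\|WW_j\|_{L^1}\le\tau^{3|j|/4}$.

In the limit (\ref{limit}), it follows that
\begin{equation}
\sum_{j\ge2}j^2|C_j|=o(C),\qquad\vartheta\equiv\sum_{j\ne0}\|WW_j\|_{L^1}=o(\omega^{-1/2}). \label{small}
\end{equation}
Hence the spectrum of $\omega h$ starts at $-c$, where $c=2\sum_{j\ge1}C_j=2C[1+o(1)]$. On the lowest band, $\omega h+c$ has the dispersion law $[1+o(1)]\,c\,(1-\cos q)$, uniformly in the quasimomentum $q$.

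We shall need one consequence of these facts. Write $\Psi=\sum_n\phi_n(\mathbf r)W_n+\Pi_\perp\Psi$. If $\Psi$ stays bounded in $H^1$ and $\|\Pi_\perp\Psi\|\to0$, then
\begin{equation}
\frac1w\int|\Psi|^4=\sum_n\int|\phi_n|^4d\mathbf r+o(1). \label{split}
\end{equation}
Indeed, $-\partial_\zeta^2\le2(h+e_d)$, so $\partial_\zeta$ is uniformly bounded on the lowest band. Therefore $\Pi_\perp\Psi$ is bounded in $H^1\subset L^6$, and tends to zero in $L^4$ by interpolation. Next, fix $\mathbf r$ and put $\rho=\sum|\phi_n|^2$. The functions $|\sum\phi_nW_n|^2$ and $\sum|\phi_n|^2W_n^2$ are both $O(\rho)$ uniformly in $\zeta$, and differ by at most $\vartheta\rho$ in $L^1$. Thus $\int|\sum\phi_nW_n|^4d\zeta=w\sum|\phi_n|^4+O(\vartheta\rho^2)$. Finally, $\int\rho^2d\mathbf r$ is bounded, because $\sqrt\rho$ is bounded in $H^1(\mathbb R^2)$.

\subsection{Models 1 and 2}

The variables of the discrete models are the amplitudes $u_n$ and the transverse widths $\sigma_n>0$. For real $u_n$, their Hamiltonians also have the form $K+I/2+Z-U$, with $P=\sum u_n^2$ and
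\begin{equation}
K=\sum_n\frac{u_n^2}{2\sigma_n^2},\quad I=\sum_n\sigma_n^2u_n^2,\quad Z=-2C\sum_n\kappa_nu_nu_{n+1},\quad U=\sum_n\frac{u_n^4}{2\sigma_n^2}. \label{models}
\end{equation}
In model 1, $\kappa_n=1$. In model 2, $\kappa_n=2\sigma_n\sigma_{n+1}/(\sigma_n^2+\sigma_{n+1}^2)$. The stationary states of Ref. \cite{source} are the critical points of $H+\lambda P$ with respect to $u_n$ and $\sigma_n$, and the chemical potential used there is $\mu=2C-\lambda$. For both models we set $c=2C$.

\subsection{The Townes profile}

Let $R$ be the unique positive radial decaying solution of $\nabla^2R-R+R^3=0$ in the plane, and $N_T=\int R^2$. It decays exponentially, $\int|\nabla R|^2=N_T$, $\int R^4=2N_T$, and $1-\nabla^2-3R^2$ is invertible on radial functions \cite{kwong,fibich}. Moreover \cite{weinstein},
\begin{equation}
\int|\phi|^4\le\frac{2}{N_T}\|\phi\|^2\|\nabla\phi\|^2\le\frac{\|\phi\|_{H^1}^4}{2N_T}, \label{GN}
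\end{equation}
and the only radial functions for which both inequalities are equalities are the multiples of $R$. We define
\begin{gather}
P_T=\frac{N_T}{4\pi},\quad m=\frac{\int r^2R^2}{N_T},\quad s=\frac{\int R^6}{N_T},\quad\beta=\frac{\langle R,(1-\nabla^2)^{-1}R\rangle}{N_T},\notag\\
A=\frac m4-2\beta C_0^2,\qquad B=s\ln(8-4\sqrt3),\qquad C_*=\sqrt{\frac{m}{8\beta}} . \label{const}
\end{gather}
Thus $A>0$ exactly when $C_0<C_*$. The known numerical values are $P_T\approx0.931$, $m\approx1.19$ and $s\approx6.1$ (see, e.g., Ref. \cite{fibich}), hence $B\approx0.42$.

To bound $\beta$, regard $T=-\nabla^2$ as a random variable in the state $R/\sqrt{N_T}$. It has $\langle T\rangle=1$ and $\langle(1+T)^2\rangle=s$. Jensen's inequality gives $\beta\ge1/2$, and the Cauchy-Schwarz inequality gives $1\le\langle T/(1+T)\rangle\langle T(1+T)\rangle=(1-\beta)(s-2)$. With the above values,
\begin{equation}
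0.44<C_*<0.55 . \label{bracket}
\end{equation}

\section{Fundamental bright solitons}

\subsection{The existence of the solitons}

Stationary solutions of Eq. (\ref{gpe}) have the form $\Psi=e^{i\lambda t}\Phi$. We call a soliton \textit{fundamental} if it has the least free energy $G=H+\lambda P$ among the nonzero solutions with the same $\lambda$, and use the same definition in the discrete models. Put $Q=K+I/2+Z+\lambda P$. Every solution has $Q=2U$ and $G=Q^2/4U$. The fundamental solitons are therefore the minimizers in
\begin{equation}
G(\lambda)=\min\frac{Q^2}{4U}, \label{min}
\end{equation}
scaled so that $Q=2U$, provided that the minimum is attained.

\textit{In the 3D GPE and in both models, the minimum is attained for every $\lambda>c-1$.} The proof is standard. Since $K+I/2\ge P$ and $Z\ge-cP$, the form $Q$ controls $K$, $I$ and $P$, and in 3D it controls the norm of $\Sigma$. Take a minimizing sequence with $U=1$. Some lattice cell carries a part of $U$ which is bounded away from zero. In 3D this follows from the Sobolev inequality in each cell, and in the models from $U\le K\max u_n^2$ and the bound on $I$. Shift this cell to the origin. Owing to the transverse confinement, a subsequence has a local limit, with $U=U_\infty>0$.

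Both $Q$ and $U$ split asymptotically into the contributions of this limit and of the remainder. In 3D one uses the Brezis-Lieb lemma \cite{BL}, and in the models one cuts the chain at distant sites. Applying $Q\ge2\sqrt{GU}$ to each part gives $1\ge\sqrt{U_\infty}+\sqrt{1-U_\infty}$. Hence $U_\infty=1$, and the limit is a minimizer.

In the models we may take $u_n\ge0$. No amplitude vanishes, because a small amplitude placed at an empty site next to an occupied one lowers $Q$ at first order. Thus all $u_n$ and $\sigma_n$ can be varied freely, and the minimizer is an unstaggered solution of the complete stationary system. In 3D, $\Phi$ is positive up to a constant phase, by the maximum principle. It is also axially symmetric. Otherwise, symmetric rearrangement in the planes $\zeta=\mathrm{const}$ would lower $I$, keep $P$ and $U$, and not increase $K$ or $Z$.

A transverse dilation at fixed norm multiplies $K$ and $U$ by a common factor, divides $I$ by it, and preserves $Z$. Stationarity under it gives, in all three systems,
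\begin{equation}
G=U=K-I/2=\lambda P+I+Z . \label{poh}
\end{equation}

\subsection{The norm and free energy of narrow solitons in the 3D GPE}

Put $\delta^2=\lambda^{-2}+\lambda/\omega$. In this subsection, error terms refer to $\delta\to0$ along the family (\ref{limit}).

\textbf{Result 1.} \textit{There is a constant $\Lambda$ such that, for $\Lambda\le\lambda\le\omega/\Lambda$, the fundamental soliton of Eq. (\ref{gpe}) is unique up to a phase and a lattice shift. Its free energy is analytic in $\lambda$, and}
\begin{equation}
G=P_T\left[\lambda+\frac A\lambda-\frac{B\lambda^2}{\omega}\right]+o(\lambda\delta^2). \label{G}
\end{equation}
\textit{The $j$-th derivative of the remainder is $o(\lambda^{1-j}\delta^2)$. The norm is $P=dG/d\lambda$, and obeys Eq. (\ref{law}).}

To prove this, substitute $\Phi=\sqrt{\lambda/2\pi}\,v(\mathbf y,\zeta)$ with $\mathbf y=\sqrt{2\lambda}\,\mathbf r$. Then
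\begin{gather}
Lv=\frac{v^3}{w},\qquad L=D+\frac\omega\lambda h,\qquad D=1-\nabla_y^2+\frac{y^2}{4\lambda^2},\label{scaled}\\
G=\frac{\lambda}{4\pi}J(v),\qquad J(v)=(v,Lv)-\frac1{2w}\int v^4 ,
\end{gather}
where $(\cdot,\cdot)$ is the integral of the product, without conjugation. Let $X$ be the space of axially symmetric functions with $\|v\|_X^2=(\bar v,Lv)$, and $X^*$ its dual. By fact (a) and $\omega h\ge-c$, we have for small $\delta$
\begin{equation}
\|v\|_{H^1}\le\mathrm{const}\,\|v\|_X,\qquad\|\Pi_\perp v\|^2\le2(\lambda/\omega)\|v\|_X^2 . \label{X}
\end{equation}

\textit{Concentration in one well.} For a fundamental soliton, the number $M=\|v\|_X^2=\int v^4/w$ is bounded away from zero by Eq. (\ref{X}) and the Sobolev inequality. The trial function $v_0=R(y)W(\zeta)$ in Eq. (\ref{min}) shows that $M\le2N_T+o(1)$. Let $\phi_n$ be the Wannier components of $v$, and $M_n=\|\phi_n\|_{H^1}^2$. The hopping contributes $O(1/\lambda)$ to $M$, hence
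\begin{equation}
M=\sum_nM_n+\sum_n\frac{\|y\phi_n\|^2}{4\lambda^2}+\|\Pi_\perp v\|_X^2+o(1). \label{budget}
\end{equation}
Equations (\ref{split}) and (\ref{GN}) yield
\begin{equation}
M-o(1)\le\sum_n\int\phi_n^4\le\sum_n\frac{M_n^2}{2N_T}\le\frac{\max_nM_n}{2N_T}\,[M+o(1)] .
\end{equation}
After a lattice shift, it follows that $M_0\to2N_T$ and $\int\phi_0^4\to2N_T$, while all other terms in Eq. (\ref{budget}) tend to zero. Radial $H^1$ functions embed compactly in $L^4$. The equality case of Eq. (\ref{GN}) and the positivity of $v$ then give $\phi_0\to R$ in $H^1$. Thus $\|v-v_0\|_X\to0$ for every fundamental soliton.

\textit{Uniqueness and analyticity.} Fix a real $\lambda_0$, use it to define $X$ and $\delta$, and let $\lambda$ range over the complex disk $|\lambda-\lambda_0|\le\lambda_0/4$. We compare $\mathcal L=L-3v_0^2/w$ with the block-diagonal operator $\mathcal L_0$ which acts as $D-3R^2$ on $\phi_0$, as $D$ on the other $\phi_n$, and as $L$ on the higher bands. As a map $X\to X^*$, the difference $\mathcal L-\mathcal L_0$ tends to zero. Indeed, the hopping is $O(1/\lambda_0)$. The matrix elements of $v_0^2$ which involve a higher band are $O(\delta)$ by Eq. (\ref{X}). Those which involve sites $n\ne0$ form an operator of norm $O(\vartheta^{1/2})$, since $\sum_{n\ne0}\|WW_n\|^2=O(\vartheta)$.

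On the disk, the real parts of $\lambda^{-1}$ and $\lambda^{-2}$ are comparable to their moduli, so $D$ and $L$ are uniformly coercive. For the central block, note that
\begin{equation}
D^{-1}R^2-(1-\nabla_y^2)^{-1}R^2=-D^{-1}\frac{y^2}{4\lambda^2}(1-\nabla_y^2)^{-1}R^2 . \label{res}
\end{equation}
This operator is $O(\lambda_0^{-2})$ on $L^2$, because $R$ and the kernel of $(1-\nabla_y^2)^{-1}$ decay exponentially. By the invertibility of $1-\nabla^2-3R^2$, the operator $1-3D^{-1}R^2$ has a uniformly bounded inverse on radial $L^2$ functions. Consequently $\mathcal L_0^{-1}$ and $\mathcal L^{-1}$ are uniformly bounded from $X^*$ to $X$, and their difference tends to zero.

The residual $F=Lv_0-v_0^3/w$ has the components
\begin{equation}
F_0=\frac{y^2R}{4\lambda^2},\qquad F_n=-\frac{C_n}{\lambda}R-\frac{\langle W_n,W^3\rangle}{w}R^3\quad(n\ne0),\qquad\Pi_\perp F=-R^3f,
\end{equation}
where $f=\Pi_\perp W^3/w$. By Eqs. (\ref{small}) and (\ref{X}), $\|F\|_{X^*}=O(\delta)$. For $v=v_0+\xi$, Eq. (\ref{scaled}) reads
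\begin{equation}
\xi=\mathcal L^{-1}\left[-F+(3v_0\xi^2+\xi^3)/w\right].
\end{equation}
Since $X\subset L^4$ uniformly, the right-hand side is a contraction on a ball of small fixed radius. Its fixed point is analytic in $\lambda$, and $\xi=-\mathcal L^{-1}F+O(\delta^2)$. For real $\lambda$, every suitably shifted fundamental soliton lies in this ball. This proves the uniqueness.

\textit{The free energy.} Taylor's formula gives, uniformly on the disk,
\begin{equation}
J(v)=J(v_0)-(F,\mathcal L_0^{-1}F)+o(\delta^2),\qquad J(v_0)=N_T\left(1+\frac{m}{4\lambda^2}\right). \label{J}
\end{equation}
The central block contributes $O(\lambda_0^{-4})$ to $(F,\mathcal L_0^{-1}F)$. The other sites contribute
\begin{equation}
\frac{2C^2}{\lambda^2}(R,D^{-1}R)+o(\delta^2)=\frac{2\beta C_0^2N_T}{\lambda^2}+o(\delta^2), \label{hop}
\end{equation}
where we used $\vartheta=o(\delta)$ and the resolvent identity as in Eq. (\ref{res}). On the higher bands, $L^{-1}$ has $L^2$ norm $O(\lambda_0/\omega)$, and
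\begin{equation}
L^{-1}(R^3f)=\frac\lambda\omega\left\{R^3h^{-1}f-L^{-1}\left[(DR^3)\,h^{-1}f\right]\right\}.
\end{equation}
Their contribution is therefore $(\lambda/\omega)sN_T\langle f,h^{-1}f\rangle+O(\delta^4)$.

It remains to find the limit of $\langle f,h^{-1}f\rangle$. By facts (a) and (b), $f$ converges in $L^2$ to $f_\infty=\chi_0^3/\int\chi_0^4-\chi_0=\sum_{j\ge1}a_j\chi_{2j}$, where $\chi_j$ are the oscillator eigenfunctions. The generating function of the Hermite polynomials gives $a_j^2=\binom{2j}{j}16^{-j}$. The function $\chi=\sum a_j\chi_{2j}/(2j)$ belongs to the Schwartz class. The periodic potential in $h$ is bounded by $\zeta^2/2$ and converges to it pointwise, so $h\chi\to f_\infty$ in $L^2$. As $h\ge1/2$ on the higher bands, $h^{-1}f-\Pi_\perp\chi\to0$, and
\begin{equation}
\langle f,h^{-1}f\rangle\to\sum_{j\ge1}\binom{2j}{j}\frac{16^{-j}}{2j}=\ln\frac{2}{1+\sqrt{3}/2}=\ln(8-4\sqrt3). \label{log}
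\end{equation}

Equations (\ref{J})--(\ref{log}) prove Eq. (\ref{G}) on the disk, and Cauchy's estimates give the bounds on the derivatives. Finally, $v$ is a critical point of $J$, so only the explicit dependence on $\lambda$ contributes to $dG/d\lambda$. This gives $dG/d\lambda=(G-I-Z)/\lambda$, which equals $P$ by Eq. (\ref{poh}). Result 1 is proved.

\subsection{The norm and free energy of narrow solitons in models 1 and 2}

\textbf{Result 2.} \textit{Fix any $C>0$. As $\lambda\to\infty$, the fundamental solitons of model $j=1,2$ become strongly pinned: after a shift, $u_0\to1$, $\sum_{n\ne0}u_n^2\to0$ and $2\lambda\sigma_0^2\to1$. Their norm is}
\begin{equation}
P=1-\frac{1/4-2\beta_jC^2}{\lambda^2}+o(\lambda^{-2}),\qquad\beta_1=1,\quad\beta_2=\frac{16}{27}. \label{lawj}
\end{equation}

For the proof, we replace $I/2$ in $Q$ by $\alpha I/2$, with a fixed $\alpha>0$. Take a trial state on three sites, with $u_0=1$, $\sigma_0^2=1/2\lambda$, $u_{\pm1}=b$ and $\sigma_{\pm1}^2=\eta\sigma_0^2$. Then $U\ge\lambda$. Minimizing over $b$ at fixed $\eta$ gives
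\begin{equation}
Q=2\lambda+\frac1\lambda\left[\frac\alpha4-2C^2\frac{\kappa^2\eta}{1+\eta}+o(1)\right].
\end{equation}
Here $\kappa^2=1$ in model 1 and $\kappa^2=4\eta/(1+\eta)^2$ in model 2. The supremum of $\kappa^2\eta/(1+\eta)$ is $\beta_j$. It corresponds to $\eta\to\infty$ in model 1 and to $\eta=2$ in model 2. This proves the upper bound in
\begin{equation}
G=\lambda+\left[\alpha/4-2\beta_jC^2+o(1)\right]/\lambda . \label{Gj}
\end{equation}

For a fundamental soliton, put $Q_n=(\lambda+1/2\sigma_n^2)u_n^2$ and $U_n=u_n^4/2\sigma_n^2$. Then
\begin{equation}
\sum_nU_n=G,\qquad\sum_nQ_n\le2G\,[1+o(1)],\qquad\frac{4\lambda U_n}{Q_n^2}=\frac{8\lambda\sigma_n^2}{(1+2\lambda\sigma_n^2)^2}\le1 .
\end{equation}
Hence $\max Q_n\ge2\lambda[1-o(1)]$. Since $G\le\lambda[1+o(1)]$, one site exhausts both sums, and at that site the last ratio tends to $1$. This is the asserted pinning.

For the lower bound, put $\tilde u_n=u_n/u_0$. The quotient in Eq. (\ref{min}) is invariant under this scaling, so $G\ge Q(\tilde u)-U(\tilde u)$. The central site contributes $\lambda+\alpha\sigma_0^2/2$ to the right-hand side. At the other sites, the quartic terms are $o(1)$ times the kinetic ones. The bonds which do not touch the center contribute at least $-2C\sum_{n\ne0}\tilde u_n^2$. Thus the sites with $|n|\ge2$ contribute a nonnegative amount. Each neighbor of the center, with $\eta=\sigma_{\pm1}^2/\sigma_0^2$, contributes at least
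\begin{equation}
[1-o(1)]\,\lambda\,(1+1/\eta)\,\tilde u_{\pm1}^2-2C\kappa\,\tilde u_{\pm1}\ge-[\beta_j+o(1)]\,C^2/\lambda .
\end{equation}
This completes the proof of Eq. (\ref{Gj}).

Now use the soliton with parameters $(1,C)$ as a trial state for the parameters $(\alpha,\tilde C)$, whose free energy we call $\tilde G$. This gives
\begin{equation}
\frac{\alpha-1}{2}I+\frac{\tilde C-C}{C}Z\ge2\sqrt G\left(\sqrt{\tilde G}-\sqrt G\right)=\frac{(\alpha-1)/4-2\beta_j(\tilde C^2-C^2)+o(1)}{\lambda}.
\end{equation}
Taking $\tilde C=C$ and $\alpha$ on either side of $1$, we get $\lambda I\to1/2$. Taking $\alpha=1$ and then letting $\tilde C$ approach $C$ from either side, we get $\lambda Z\to-4\beta_jC^2$. Substitution in $\lambda P=G-I-Z$ yields Eq. (\ref{lawj}).

Thus model 2 does contain arbitrarily narrow solitons. The counterparts of $C_*$, at which the coefficient in Eq. (\ref{lawj}) changes sign, are
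\begin{equation}
C_*^{(1)}=\sqrt{1/8}\approx0.354,\qquad C_*^{(2)}=\sqrt{27/128}\approx0.459 . \label{Cj}
\end{equation}
By Eq. (\ref{bracket}), the second value is the closer one to the 3D result.

\subsection{The collapse threshold}

As usual, we define the threshold $P_c$ as the supremum of the norm over the fundamental solitons with all $\lambda>c-1$. From now on, $\Lambda$ is a sufficiently large constant which depends on $C_0$, and $\omega\to\infty$.

\textbf{Result 3.} \textit{(i) If $C_0<C_*$, then $dP/d\lambda$ has exactly one zero $\lambda_c$ in $[\Lambda,\omega/\Lambda]$, where it changes from positive to negative. This point gives the largest norm among all $\lambda\ge\Lambda$, and}
\begin{equation}
\lambda_c=\left(\frac{A\omega}{B}\right)^{1/3}[1+o(1)],\qquad P(\lambda_c)=P_T\left[1-\frac{3(AB^2)^{1/3}+o(1)}{\omega^{2/3}}\right]. \label{Pc}
\end{equation}
\textit{(ii) If $C_0\le1/8$, then $P_c=P(\lambda_c)$ for all large $\omega$.}

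\textit{(iii) For every $C_0$, $P_T-o(1)\le P_c\le1+4C_0^2+o(1)$. If $C_0>C_*$, then $dP/d\lambda<0$ throughout $[\Lambda,\omega/\Lambda]$, and $\liminf P_c>P_T$.}

\textit{(iv) In both discrete models, $P_c=1$ for $0<C<1/(4\sqrt2)$, and the supremum is not attained.}

\textit{The range $\Lambda\le\lambda\le\omega/\Lambda$.} By Result 1,
\begin{equation}
\frac{1}{P_T}\frac{dP}{d\lambda}=\frac{2A}{\lambda^3}-\frac{2B}{\omega}+o\left(\frac{\delta^2}{\lambda}\right),\qquad
\frac{1}{P_T}\frac{d^2P}{d\lambda^2}=-\frac{6A}{\lambda^4}+o\left(\frac{\delta^2}{\lambda^2}\right).
\end{equation}
If $A>0$, the slope is positive at the left end and negative at the right end. It can vanish only at $\lambda=(A\omega/B)^{1/3}[1+o(1)]$, where the second derivative is negative. The zero is therefore unique, and Eq. (\ref{law}) gives Eq. (\ref{Pc}). If $A<0$, the slope is negative, and $P(\Lambda)$ exceeds $P_T$ by a fixed amount. In all cases, $P\to P_T$ at $\lambda=\sqrt\omega$.

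\textit{The range $\lambda\ge\omega/\Lambda$.} Here the soliton need not be close to the lowest band, so we use an exact inequality. Put $\nu=\lambda-c$. Equation (\ref{poh}) and $Z\ge-cP$ give $P\le G/\nu$. Scaling $\mathbf r$ by $\sqrt{2\nu}$ in Eq. (\ref{min}), we find
\begin{equation}
\frac G\nu=\frac{w}{8\pi}\min_v\frac{\left\langle v,\left[1-\nabla_y^2+y^2/4\nu^2+(\omega h+c)/\nu\right]v\right\rangle^2}{\int|v|^4}.
\end{equation}
This does not increase with $\nu$. By Eq. (\ref{G}), its value at $\lambda=\omega/\Lambda$ is at most $P_T(1-B/2\Lambda)+o(1)$. The same bound then holds for $P$ in the entire range, which completes the proof of (i).

\textit{A bound valid for all $\lambda$.} For a fundamental soliton, define
\begin{equation}
\varepsilon=\frac{I}{2K},\qquad\sigma^2=\frac{P}{2K},\qquad\theta=\max\{0,-Z/P\}\le c .
\end{equation}
The uncertainty relation $P^2\le2KI$ means that $\sigma^4\le\varepsilon$. Equation (\ref{poh}) gives $0<\varepsilon<1$ and
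\begin{equation}
2\sigma^2G=P(1-\varepsilon),\qquad\lambda\le\theta+\frac{1-3\varepsilon}{2\sigma^2}. \label{par}
\end{equation}
We use a trial function $\varphi(r)Y(\zeta)$, where $\varphi$ is a Gaussian or a scaled Townes profile with $\|\varphi\|=1$ and $\|\nabla\varphi\|^2=\sigma^{-2}$. Then $\|r\varphi\|^2=m_\varphi\sigma^2$ and $\pi\int\varphi^4=1/(2\sigma^2P_\varphi)$, where $(P_\varphi,m_\varphi)$ equals $(1,1)$ and $(P_T,m)$, respectively.

Put $E=\lambda+(\sigma^{-2}+m_\varphi\sigma^2)/2>c$, and take $Y=\sum b^{|n|}W_n$ with $b+1/b=2E/c$ and $b<1$. The dispersion law stated after Eq. (\ref{small}) gives $Q=[1+o(1)]\sqrt{E^2-c^2}$. H\"{o}lder's inequality and $\langle Y,W^3\rangle=w+O(\vartheta)$ give $\int Y^4\ge w[1-o(1)]$. Hence
\begin{equation}
2G\le[1+o(1)]\,P_\varphi\sigma^2(E^2-c^2),
\end{equation}
uniformly in $\lambda$. By Eq. (\ref{par}), $\sigma^2E\le a+\theta\sigma^2$, where $a=1-(3-m_\varphi)\varepsilon/2$. Using $\theta\le c$ and $\sigma^2\le\sqrt\varepsilon$, we obtain
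\begin{equation}
P(1-\varepsilon)\le[1+o(1)]\,P_\varphi\left(a^2+2a\theta\sqrt\varepsilon\right). \label{key}
\end{equation}
For the Gaussian, $a=1-\varepsilon$, and this becomes
\begin{equation}
P\le[1+o(1)]\left(1-\varepsilon+2\theta\sqrt\varepsilon\right)\le[1+o(1)](1+c^2), \label{gauss}
\end{equation}
which completes the proof of (iii).

\textit{The range $\lambda\le\Lambda$.} Let $C_0\le1/8$. To prove (ii), it suffices to exclude a sequence of fundamental solitons with $\lambda\le\Lambda$, $\omega\to\infty$ and $P\to(1+\gamma)P_T$, where $\gamma\ge0$. We use only the numerical facts $P_T>0.9$ and $m<1.2$.

Pass to a subsequence along which $\varepsilon$ and $\theta$ converge, and denote the limits by the same letters. For $\varepsilon\ge1/2$ one has $1-\varepsilon+\sqrt\varepsilon/2<0.86$, so Eq. (\ref{gauss}) forces $\varepsilon<1/2$. Also $\varepsilon>0$, by Eq. (\ref{par}), $\sigma^4\le\varepsilon$ and the boundedness of $G\le G(\Lambda)$. Equation (\ref{poh}) shows that $K$, $I$ and $Z$ are bounded. Thus $\Phi$ is bounded in $H^1$, $\|\Pi_\perp\Phi\|^2=O(1/\omega)$, and Eq. (\ref{split}) applies.

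Put $p_n=\|\phi_n\|^2$ and $p=\max p_n$. Equations (\ref{split}) and (\ref{GN}) give $U\le Kp/P_T+o(1)$, that is, $p\ge P_T(1-\varepsilon)-o(1)$. With $S=\sum\sqrt{p_np_{n+1}}$, the Cauchy-Schwarz inequality gives
\begin{equation}
2p\le\sum_n|p_{n+1}-p_n|\le2\sqrt{P^2-S^2}.
\end{equation}
Since $-Z\le2CS+o(1)$, we find in the limit
\begin{equation}
\theta\le2C_0\sqrt{1-\frac{(1-\varepsilon)^2}{(1+\gamma)^2}}\le2C_0\sqrt{2(\varepsilon+\gamma)} . \label{theta}
\end{equation}
Hence $2\theta\sqrt\varepsilon\le(\varepsilon+\gamma/2)/\sqrt2$. Now use Eq. (\ref{key}) with the Townes profile, for which $a\le\bar a\equiv1-0.9\varepsilon$:
\begin{equation}
(1+\gamma)(1-\varepsilon)\le\bar a^2+\frac{\bar a}{\sqrt2}\left(\varepsilon+\frac\gamma2\right).
\end{equation}
The coefficient of $\gamma$ exceeds $1/2$ on the left and is below $1/2$ on the right, so the inequality also holds with $\gamma=0$. Dividing by $\varepsilon$ then gives $0.8-1/\sqrt2\le(0.81-0.9/\sqrt2)\,\varepsilon$, hence $\varepsilon>0.53$. This contradiction proves (ii).

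\textit{The discrete models.} The trial state $u_n=b^{|n|}$, $\sigma_n=\sigma$ gives Eq. (\ref{gauss}) with no error term, and $U\le K\max u_n^2$ holds exactly. If $P=1+\gamma$ with $\gamma\ge0$, Eq. (\ref{theta}) follows as before, with $C$ in place of $C_0$. Together, the two bounds give $\varepsilon+\gamma\le4\sqrt2\,C(\varepsilon+\gamma)$, which is impossible for $C<1/(4\sqrt2)$. Thus $P<1$ for all $\lambda$, while $P\to1$ by Result 2. This proves (iv).

\subsection{Dynamical considerations}

A soliton is orbitally stable if solutions which start sufficiently close to it in $\Sigma$ remain close to it, up to a phase, for all times. No symmetry is imposed on the perturbations.

\textbf{Result 4.} \textit{Let $\omega$ be large and $\Lambda\le\lambda\le\omega/\Lambda$. If $C_0<C_*$, the fundamental soliton of the 3D GPE is orbitally stable for $\lambda<\lambda_c$ and unstable for $\lambda>\lambda_c$. If $C_0>C_*$, it is unstable in the whole interval.}

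We apply the theorem of Grillakis, Shatah and Strauss \cite{GSS}, which is a rigorous form of the Vakhitov-Kolokolov criterion \cite{VK}. It concerns a $C^1$ family of solitons for which the Hessian of $H+\lambda P$ has one negative eigenvalue, a kernel spanned by $i\Phi$, and otherwise a positive spectrum separated from zero. It asserts stability when $dP/d\lambda>0$ and instability when $dP/d\lambda<0$. In view of Result 3, only these hypotheses need to be checked.

The Hessian consists of the operators
\begin{equation}
L_\pm=-\tfrac12\nabla_\perp^2+\tfrac12r^2+\omega h+\lambda-(2\pm1)\frac{2\pi}{w}\Phi^2,
\end{equation}
whose essential spectra start at $\lambda+1-c>0$. Since $L_-\Phi=0$ and $\Phi>0$, the operator $L_-$ is nonnegative, with a simple kernel. The operator $L_+$ has exactly one negative eigenvalue, because $\langle\Phi,L_+\Phi\rangle<0$ and $\Phi$ minimizes $Q$ under the single constraint $U=\mathrm{const}$. The corresponding eigenfunction is axially symmetric.

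In the axially symmetric sector, $L_+/\lambda$ differs from $\mathcal L$ by $O(\delta)$ in the scaled variables, so it is invertible. By the implicit function theorem, this also gives the $C^1$ dependence of $\Phi$ on $\lambda$. In the sector of angular momentum $1$, $L_+\ge0$. A zero mode there would be a ground state of that sector, so it could be taken as $x_1$ times a nonnegative function. It would also be orthogonal to $L_+\partial_{x_1}\Phi=-x_1\Phi$, which is impossible. Higher angular momenta add a positive centrifugal term. This proves Result 4.

Finally, $P_T$ is also the limiting threshold for the blow-up of lowest-band initial states, at every $C_0$. Let $\Psi(0)=\sum\phi_nW_n$, where the $\phi_n$ are independent of $\omega$ and have finite $K$ and $I$. Then $H$ is bounded as $\omega\to\infty$.

\textit{If $P<P_T$, the solution exists for all times once $\omega$ is large enough.} To see this, put $\mathcal E=K+I/2+Z+cP$. As long as $\mathcal E$ is below a fixed constant $\mathcal E_0$, Eqs. (\ref{split}) and (\ref{GN}) give $H+cP\ge(1-P/P_T)\mathcal E-o(1)$. If $\mathcal E_0$ is chosen large, $\mathcal E(t)$ can therefore never reach it.

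\textit{For every $P>P_T$, some such states blow up in finite time.} Take a single occupied well, with a Townes profile of norm $P$. Then $H=(1-P/P_T)K+I/2$, so $H+cP<0$ if the profile is narrow enough. The usual virial argument \cite{cazenave,fibich}, applied in the transverse plane, gives
\begin{equation}
\frac{d^2I}{dt^2}=4(K-U)-2I=4(H-Z-I)\le4(H+cP)<0 .
\end{equation}
Since $I\ge0$, the solution cannot exist for all times.

\section{Conclusion}

We have determined the narrow fundamental solitons of the 3D GPE in a deep OL, together with their stability and the collapse threshold. For an OL of fixed period and increasing depth, $C_0=0$, and Eq. (\ref{Pc}) gives the critical number of atoms:
\begin{equation}
\frac{2(N_c-1)|a_s|}{a_\perp}\,w\sqrt\omega=P_c\simeq0.931\left(1-1.1\,\omega^{-2/3}\right).
\end{equation}

The comparison with the discrete models confirms one conclusion of Ref. \cite{source} and revises two others. The thresholds of the two models do agree, and at weak coupling they are exactly equal. However, their common value $1$ exceeds the 3D threshold by about $7\%$ even as $\omega\to\infty$, and both models lack the term $2B\lambda/\omega$ in Eq. (\ref{law}), which ends the stable branch at a finite width. Further, strongly pinned unstaggered solitons are not an artifact of model 1, since they exist in model 2 and in the 3D GPE. Model 2 is more accurate for a different reason: it accounts for the mismatch of the transverse profiles in adjacent wells, and so gives a better critical coupling, see Eqs. (\ref{bracket}) and (\ref{Cj}). The couplings $0.2$ and $0.8$ used in Ref. \cite{source} lie on opposite sides of $C_*$. This is consistent with the real unstable eigenvalues of on-site solitons found there at $C=0.8$ but not at $C=0.2$.

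The 3D results are asymptotic, and we have not estimated how large $\omega$ must be. For $1/8<C_0<C_*$, Eq. (\ref{Pc}) is proved to be the largest norm of the narrow solitons, but broader ones may carry more atoms. That range, and the borderline case $C_0=C_*$, remain open.

\end{document}
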